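\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The 2nd Gaussian map via Petersen graphs]%
{Maximal rank of the 2nd Gaussian map\\ via Petersen graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calabri, Ciliberto and Miranda proved, with the help of a computer, that the
2nd Gaussian map of a general curve has maximal rank in every genus.
We give a proof that can be checked entirely by hand. A second order expansion
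near a graph curve bounds the kernel by the solutions of a linear system read
off from the graph. For generalized Petersen graphs this system is solved by
following a few chains of equalities.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge2$. An element $Q$ of
$\Sym^2H^0(K_X)$ is a symmetric bidifferential on $X\times X$, locally of the
form $F(z,z')\,dz\,dz'$. Those vanishing on the diagonal form the space
$\I_2(K_X)$ of quadrics through the canonical image of $X$, and the
\emph{2nd Gaussian map} is
\[
\mu\colon \I_2(K_X)\to H^0(K_X^{\otimes4}),\qquad
\mu(Q)=\frac{\partial^2F}{\partial z^2}(z,z)\,(dz)^4 .
\]
A symmetric function vanishes to even order along the diagonal, so
\begin{equation}\label{kernel}
\ker\mu=\{Q\in\Sym^2H^0(K_X): Q \text{ vanishes to order at least $4$ along the diagonal}\}.
\end{equation}

The map $\mu$ was introduced by Green and Griffiths \cite{G}, and it is lifted
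by the second fundamental form of the Torelli map \cite{CPT}. Colombo and
Frediani \cite{CF} showed that it is surjective for a general curve of genus
$g>152$. Its generic rank in all genera was then found by Calabri, Ciliberto and
Miranda.

\begin{theorem}[\cite{CCM}]\label{main}
For a general curve of genus $g$, the map $\mu$ is injective if $g\le17$ and
surjective if $g\ge18$.
\end{theorem}

The proof in \cite{CCM} degenerates $X$ to a union of two rational curves. It
determines the quadrics through this union, and the torsion and torsion-free
parts of the limit of $\mu$. The ranks for $4\le g\le18$ are computed with
Maple. Higher genera are reached by an induction, which starts from two more
determinants computed by machine. Later arguments using curves on surfaces
\cite{RO,FFL} also apply to higher Gaussian maps, but require larger genus. We
know of no other proof of the full statement.

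The purpose of this note is to prove Theorem \ref{main} without a computer and
without induction on the genus. We need neither the ideal of the limit curve nor
the limit of $\mu$, because we only follow the kernel \eqref{kernel}. Set
\[
\rho(g)=\binom{g+1}{2}-10(g-1).
\]
Since $\dim\I_2(K_X)\ge\binom{g+1}2-3(g-1)$ and $h^0(K_X^{\otimes4})=7(g-1)$, it
suffices to show for general $X$ that $\ker\mu=0$ if $g\le17$, and that
$\dim\ker\mu\le\rho(g)$ if $g\ge18$.

In \S\ref{limit} we attach to a weighted graph $\Gamma$ of genus $g$ a space
$S(\Gamma)$ of bilinear forms, defined by the orthogonality of nearby edges, and
prove that $\dim\ker\mu\le\dim S(\Gamma)$. This is the only geometric step. In
\S\ref{petersen} we solve the equations for one family of graphs. Deleting
vertices from one of them settles $g\le16$ (\S\ref{low}), and adding an edge to
another settles $g=17$ (\S\ref{seventeen}). All $g\ge18$ are treated in
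\S\ref{high}.

The idea of studying Gaussian maps on graph curves \cite{BE} is due to
Ciliberto, Harris and Miranda \cite{CHM}, who applied it to the Wahl map. As we
recall, their examples are built from generalized Petersen graphs too. Graph
curves were set aside in \cite{CCM} because the limit of $\mu$ is hard to
describe on them. We get around this by using the first two orders of the
smoothing as well as the limit curve. Such expansions of differentials go back
to Fay and Yamada \cite{Fay,Y}; see \cite{HN} for curves with many nodes. The
little we need of them is proved below.

We work over $\C$. We use freely the irreducibility of $\M_g$, semicontinuity,
and the fact that in a family of connected nodal curves of genus $g$ the spaces
of sections of the dualizing sheaves form a vector bundle of rank $g$. For
$g\le1$ one has $\I_2(K_X)=0$ and there is nothing to prove.

\section{The kernel of the 2nd Gaussian map near a graph curve}\label{limit}

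A \emph{weighted graph} will be a finite connected simple graph $\Gamma$, with
vertices of valence at most $3$ and a real weight $\ell(e)$ on each edge, such
that every trivalent vertex has a unique heaviest edge. A path is \emph{short}
if it has length $0$ or $1$, or if it has length $2$ and contains an edge of
maximal weight among those at its middle vertex.

Orient the edges and let $Z=H_1(\Gamma,\C)$ be the space of flows on $\Gamma$.
Its dimension is the \emph{genus} of $\Gamma$. We view an edge as the linear form
on $Z$ giving the flow through it, and we let $W_v\subset Z^*$ be the span of the
edges at the vertex $v$. An element $B\in\Sym^2Z$ is a symmetric bilinear form on
$Z^*$. We write $v\perp w$ if $B(W_v,W_w)=0$, and define
\[
S(\Gamma)=\{B\in\Sym^2Z:\ v\perp w\text{ whenever $v$ and $w$ are the ends of a short path}\}.
\]
If $e$ is an edge at $w$, then $\dim W_w/\langle e\rangle\le1$. So once the
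conditions for paths of length at most $1$ hold, a path of length $2$ imposes at
most one more linear condition on $B$.

\begin{lemma}\label{line}
Mark at most three points $z_e\in\C\subset\PP^1$. Let $R$ be a bidifferential on
$\PP^1\times\PP^1$ with at most double poles along the lines $z=z_e$ and
$z'=z_e$, no other poles, and a zero of order at least $4$ along the diagonal. If
there are fewer than three points, then $R=0$. If there are three, then
\[
R=\lambda\,\frac{(z-z')^4\,dz\,dz'}{\prod_e(z-z_e)^2(z'-z_e)^2},\qquad\lambda\in\C.
\]
In particular, for $e\ne f$ the coefficient of $(z-z_e)^{-2}(z'-z_f)^{-2}$ in $R$
is $\lambda\kappa_{ef}$, where $\kappa_{ef}\ne0$ depends only on the points.
\end{lemma}

\begin{proof}
With $d$ marked points, the numerator of $R$ has degree at most $2d-2$ in each
variable and is divisible by $(z-z')^4$.
\end{proof}

\begin{proposition}\label{bound}
Let $\Gamma$ be a weighted graph of genus $g\ge2$. Then
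$\dim\ker\mu\le\dim S(\Gamma)$ for a general curve of genus $g$.
\end{proposition}

\begin{proof}
Let $k=\dim\ker\mu$ for a general curve. By \eqref{kernel} and semicontinuity,
$\dim\ker\mu\ge k$ for every smooth curve of genus $g$.

\smallskip\noindent\emph{The family.}
For each vertex $v$ take a copy $L_v$ of $\PP^1$, with a marked point $z_e\in\C$
for each edge $e$ at $v$. For $e=vw$, let $x=z-z_e$ be the local coordinate at
the marked point of $L_v$, and let $y$ be the analogous coordinate on $L_w$. Fix
$r>0$ and glue the lines by the equations
\[
xy=\tau_et,\qquad \tau_e=r^{\ell(e)}.
\]
This gives a family of curves $X_t$ over a small disc, which is a product away
from neighbourhoods of the marked points. The curve $X_0$ is nodal with dual
graph $\Gamma$, and $X_t$ is smooth of genus $g$ for $t\neq0$. The sections of
the relative dualizing sheaf near $X_0$ form a free $\C\{t\}$-module $H$, and
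residues identify $H/tH=H^0(K_{X_0})$ with $Z$.

Let $N\subset\Sym^2H$ consist of the elements lying in $\ker\mu$ for all small
$t\neq0$. Condition \eqref{kernel} can be tested on a fixed disc in some $L_v$,
so it is a system of linear equations with coefficients holomorphic in $t$.
Hence $N$ is saturated, of rank at least $k$, and its image in $\Sym^2Z$ has
dimension at least $k$. Let $Q\in N$ have image $B$. We look for equations
satisfied by $B$.

\smallskip\noindent\emph{Expansion of a differential.}
Fix $v$ and expand $\omega\in H$ on $L_v$ as $\sum_j t^j\omega_j$. Near the node
$e=vw$ we have $\omega=\sum_{j\ge0}F_j(x)y^j\,dx/x$ with $F_j$ holomorphic, so
\[
\omega_j=\tau_e^j\,F_j(x)\,\frac{dx}{x^{j+1}} .
\]
Thus $\omega_j$ is a rational form on $L_v$, with poles of order at most $j+1$
at the marked points, and its coefficient of $x^{-j-1}$ at $z_e$ is
$\tau_e^jF_j(0)$.

On the other hand, at $t=0$ the restriction of $\omega$ to $L_w$ is
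$-\sum_jF_j(0)y^j\,dy/y$. This form is determined by its residues, so each
$F_j(0)$, as a linear form on $Z$, belongs to $W_w$. We have $F_0(0)=\pm e$, and
we write $e'=F_1(0)$ and $e''=F_2(0)$. These linear forms depend on $(v,e)$ but
not on $r$. Since $K_{X_0}$ has degree at most $1$ on $L_w$, a section with a
double zero there vanishes on $L_w$. Therefore
\begin{equation}\label{span}
W_w=\langle e,e'\rangle .
\end{equation}

\smallskip\noindent\emph{Expansion of $Q$.}
On $L_v\times L_v$ write $Q=Q_0+tQ_1+t^2Q_2+\cdots$. Each $Q_j$ is symmetric,
vanishes to order at least $4$ along the diagonal, and is a sum of products
$\omega_i\otimes\tilde\omega_{j-i}$ with $\omega,\tilde\omega\in H$.

The terms $Q_0$ and $Q_1$ have at most double poles, and never in both variables
at once. By Lemma \ref{line} they vanish. The vanishing of $Q_0$ says that
$v\perp v$. The coefficient of $x^{-2}$ in $Q_1$ at $z_e$ is a form in the second
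variable, whose residue at $z_f$ is $\pm\tau_eB(e',f)$. So $B(e',W_v)=0$, and by
\eqref{span} we get $w\perp v$ for every neighbour $w$ of $v$.

In the same way, the coefficient of $x^{-3}$ in $Q_2$ at $z_e$ is a form with
simple poles and residues $\pm\tau_e^2B(e'',f)$. It vanishes, because
$e''\in W_w$ and $w\perp v$. So Lemma \ref{line} applies to $Q_2$ as well. Its
coefficient of $(z-z_e)^{-2}(z'-z_f)^{-2}$ comes only from the products
$\omega_1\otimes\tilde\omega_1$, and equals $\tau_e\tau_fB(e',f')$. Hence
$B(e',f')=0$ if $v$ has exactly two edges $e,f$. If $v$ has three edges $e,f,h$,
then
\begin{equation}\label{ratio}
B(e',f')=\frac{\kappa_{ef}}{\kappa_{fh}}\;r^{\ell(h)-\ell(e)}\,B(f',h').
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Collect these equations for all $v$, taking for $e$ in \eqref{ratio} the
heaviest edge at $v$. The resulting linear system on $\Sym^2Z$ has at least $k$
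independent solutions for every $r$, hence so does its limit as $r\to\infty$.
The limit system says that $v\perp w$ for paths of length at most $1$, and that
$B(e',f')=0$ for every short path with two edges $e,f$. By \eqref{span}, its
space of solutions is $S(\Gamma)$.
\end{proof}

\section{Petersen graphs}\label{petersen}

Let $n\ge15$ be odd; all indices will be in $\ZZ/n$. The generalized Petersen
graph $P_n$ has vertices $u_x,v_x$ and oriented edges
\[
s_x\colon u_x\to u_{x+1},\qquad p_x\colon u_x\to v_x,\qquad
m_x\colon v_{x-2}\to v_{x+2}.
\]
It is trivalent of genus $n+1$. Conservation of flow gives
\begin{equation}\label{basis}
p_x=m_{x+2}-m_{x-2},\qquad s_x=c-(m_{x-1}+m_x+m_{x+1}+m_{x+2}),
\end{equation}
where $c\in Z^*$ does not depend on $x$. So $c$ and the $m_i$ form a basis of
$Z^*$. For $B\in\Sym^2Z$ we set
\[
[i,j]=B(m_i,m_j),\qquad C_i=B(c,m_i).
\]
If $B(s_0,s_0)=0$, these numbers determine $B(c,c)$, and hence $B$.

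Unless otherwise stated, the \emph{spokes} $p_x$ have weight $2$ and all other
edges have weight $0$. The short paths of length $2$ are then the \emph{outer
paths} $v_xu_xu_{x\pm1}$ and the \emph{inner paths} $u_xv_xv_{x\pm4}$. By
\eqref{basis}, the conditions on the left below give, in turn, the equations on
the right:
\begin{align}
&v_{i\pm2}\perp v_{i\pm2},\ v_{i\pm2}\perp v_{i\pm6}:
  &&[i,i]=[i,i\pm4]=[i,i\pm8]=0,\label{zero}\\
&v_{i+2}\perp u_{i+3},\ u_{i+2}\perp v_{i+3}:
  &&[i,i+1]=[i,i+5]=[i+1,i+4]=[i+4,i+5],\label{block}\\
&v_{i\pm2}\perp u_{i\pm2}:
  &&C_i=[i,i\pm1]+[i,i\pm2]+[i,i\pm3],\label{near}\\
&v_{i\pm2}\perp u_{i\pm6}:
  &&C_i=[i,i\pm5]+[i,i\pm6]+[i,i\pm7].\label{far}
\end{align}
Here \eqref{zero} and \eqref{near} come from paths of length at most $1$,
\eqref{block} comes from outer paths, and \eqref{far} from inner paths.

\begin{lemma}\label{band}
Suppose that $B$ satisfies the conditions for all paths of length at most $1$ in
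$P_n$, and for all outer paths with at most one exception.

\noindent
{\rm(a)} There are $a,b\in\C$ such that, for all $i$,
\[
[i,i+1]=[i,i+3]=[i,i+5]=a,\qquad [i,i+2]=b,\qquad C_i=2a+b .
\]
The $2n$ equations \eqref{far} then say that the $2n$ pairs of consecutive terms
in the cyclic sequence
\begin{equation}\label{chain}
\ldots,\ [0,6],\ [0,7],\ [1,7],\ [1,8],\ [2,8],\ \ldots
\end{equation}
have sum $a+b$.

\noindent
{\rm(b)} If $B$ also satisfies the conditions for all inner paths with at most
one exception, then there is $\eps\in\C$ such that $[i,i+6]=b+\eps$ and
$[i,i+7]=a-\eps$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{block} we have $[i,i+1]=[i+4,i+5]$ for all $i$ but at most one. As $4$
generates $\ZZ/n$, the number $[i,i+1]=a$ is independent of $i$. Either one of
the two conditions in \eqref{block} equates each of the two middle terms with the
first or the last, so $[i,i+3]=[i,i+5]=a$ for all $i$. Now \eqref{near} gives
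$[i,i+2]=C_i-2a=[i-2,i]$, and $2$ generates $\ZZ/n$. Finally \eqref{far} becomes
$[i,i\pm6]+[i,i\pm7]=a+b$. This proves (a). Part (b) follows because a cycle
remains connected when one link is removed.
\end{proof}

\section{Petersen graphs: genus at most 16}\label{low}

\begin{proposition}\label{prop16}
Let $\Gamma$ be a connected graph obtained from $P_{17}$ by deleting $v_0$ and
both ends of any number of spokes, together with the edges at these vertices.
Then $S(\Gamma)=0$.
\end{proposition}

\begin{proof}
A flow on $\Gamma$ is a flow on $P_{17}$. So we may view $B\in S(\Gamma)$ as a
form for $P_{17}$ in which each deleted vertex is orthogonal to all vertices. A
short path of length $2$ in $P_{17}$ contains the spoke at its middle vertex.
Hence a short path that does not lie in $\Gamma$ has a deleted end, unless it is
one of the two inner paths $u_0v_0v_{\pm4}$. Thus $B$ satisfies the conditions
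for all other short paths of $P_{17}$, and Lemma \ref{band}(a) applies.

The edges $m_{\pm2}$ have been deleted, so $[\pm2,j]=0$ for all $j$. This gives
$a=b=0$. The two missing equations cut the cycle \eqref{chain} into two arcs, one
from $[-6,1]$ to $[-1,6]$ and one from $[0,6]$ to $[11,17]$. Along each arc,
consecutive terms have sum $0$. The first arc contains $[-2,4]=0$ and the second
contains $[2,8]=0$, so all terms vanish. We have shown that $C_i=0$ and
$[i,i+k]=0$ for all $i$ and $0\le k\le8$. Since $n=17$, this means that $B=0$.
\end{proof}

\begin{corollary}\label{cor16}
The map $\mu$ is injective for a general curve of genus $g\le16$.
\end{corollary}

\begin{proof}
Deleting the ends of $p_0,\ldots,p_{k-1}$, for $k=1,\ldots,11$, gives graphs of
genus $15,13,11,9,8,7,\ldots,2$. Deleting $v_0$ and the ends of the first $k$
spokes among $p_4,p_5,p_6$, for $k=0,\ldots,3$, gives genus $16,14,12,10$. These
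graphs are connected, since the remaining $u_x$ form a path or a cycle and each
remaining $v_x$ keeps its spoke. Apply Propositions \ref{bound} and
\ref{prop16}.
\end{proof}

\section{Petersen graphs: genus 17}\label{seventeen}

In $P_{15}$, subdivide $s_{-5}$ by a vertex $w$ and $s_4$ by a vertex $w'$, and
add an edge $q\colon w\to w'$. Give weight $1$ to the edges $wu_{-5}$ and
$w'u_4$. The resulting weighted graph $\Gamma$ has genus $17$.

\begin{proposition}\label{prop17}
For this graph, $S(\Gamma)=0$.
\end{proposition}

\begin{proof}
A basis of $Z^*$ is given by $q$, $c$ and the $m_i$. Formulas \eqref{basis} still
hold, except that $c$ becomes $c-q$ on the edges of the path
$wu_{-4}u_{-3}\cdots u_4w'$. Let $B\in S(\Gamma)$ and put $\eta_i=B(q,m_i)$. The
equations of \S\ref{petersen} change in just two ways.
\begin{itemize}
\item Equation \eqref{block} is lost for $i=2$ and $i=8$. The short paths
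$u_4w'u_5$ and $u_{-4}wu_{-5}$ still give $B(p_4,p_5)=B(p_{-4},p_{-5})=0$.
\item In an equation \eqref{near} or \eqref{far} that comes from a vertex $u_x$
with $-4\le x\le4$, the term $C_i$ becomes $C_i-\eta_i$.
\end{itemize}
Moreover $w'\perp v_4,v_5$ and $w\perp v_{-4},v_{-5}$, so $\eta_i=0$ for
$i=\pm2,\pm3,\pm6,\pm7$. This set of equations is symmetric under changing the
sign of all indices.

The remaining equations \eqref{block} form two chains. They give $a,\delta$ with
\[
[i,i+1]=\begin{cases}a&\text{for } i=6,10,14,3,7,11,0,4,8,\\
a+\delta&\text{for } i=12,1,5,9,13,2,\end{cases}
\]
and they determine all the $[i,i+3]$ and $[i,i+5]$ but four. By
$B(p_4,p_5)=B(p_{-4},p_{-5})=0$, these four can be written as
\begin{align*}
[2,7]&=a+\varphi, & [3,6]&=a+\delta-\varphi,\\
[-2,-7]&=a+\varphi', & [-3,-6]&=a+\delta-\varphi'.
\end{align*}
Note that $[i,i\pm7]=0$ by \eqref{zero}, since $n=15$. Put $b_j=[j-1,j+1]$ and
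$d_j=[j-3,j+3]-a$. The table lists the right hand sides of \eqref{near} and
\eqref{far}, less $2a$, under the vertex $u_x$ they come from.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|llll}
i&u_{i-6}&u_{i-2}&u_{i+2}&u_{i+6}\\ \hline
0&d_{-3}&\underline{b_{-1}}&\underline{b_1}&d_3\\
1&d_{-2}&\underline{b_0+\delta}&\underline{b_2+\delta}&d_4+\delta\\
2&d_{-1}+\delta&b_1+2\delta&b_3+2\delta&d_5+\varphi\\
3&d_0+\delta&b_2+\delta&b_4+\delta-\varphi&d_6\\
4&\underline{d_1}&\underline{b_3}&b_5&d_7\\
5&\underline{d_2}&\underline{b_4+\delta}&b_6+\delta&\underline{d_{-7}+\delta}\\
6&d_3+\delta&b_5+2\delta-\varphi&b_7+\delta&d_{-6}\\
7&d_4+\varphi&b_6&b_{-7}&d_{-5}
\end{array}
\]
In row $i$, the underlined entries equal $C_i-2a-\eta_i$ and the others equal
$C_i-2a$. Row $-i$ is obtained by changing the sign of all indices and replacing
$\varphi$ with $\varphi'$.

Rows $0,2,4$ give $b_{-1}=b_1=b_3=d_1$, while row $-2$ gives $d_1=b_{-1}+\delta$.
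So $\delta=0$. Next, rows $1,3,-6,7$ give
\[
b_0=b_2=d_6=b_{-7}=d_{-5}=d_4+\varphi .
\]
Row $-2$ now shows that $\varphi'=b_{-1}-b_0$. By symmetry $\varphi=b_1-b_0$, so
$\varphi=\varphi'$. On the other hand, rows $1,-5,-3,-1$ give
\[
d_4=d_{-2}=b_{-4}=b_{-2}+\varphi'=b_0+\varphi' .
\]
Comparing the two displays, we find $\varphi+\varphi'=0$. Hence
$\varphi=\varphi'=0$ and $b_{\pm1}=b_{\pm2}=b_0$. Rows $\pm2,\pm3,\pm5,\pm6,\pm7$
then show that all the $b_j$ and $d_j$ have the same value $b$. So all entries
of the table are equal, and all the $\eta_i$ vanish.

Together with $w\perp w$, this gives $B(q,\cdot)=0$. Thus $B$ is a form for
$P_{15}$, with $C_i=2a+b$ and
\[
[i,i+k]=0,\ a,\ b,\ a,\ 0,\ a,\ a+b,\ 0\qquad\text{for } k=0,\ldots,7 .
\]
We have not yet used the short paths $u_4w'w$ and $u_{-5}ww'$. By \eqref{basis}
they give
\[
0=B(p_4,s_{-5})=-a,\qquad 0=B(p_{-5},s_4)=-b .
\]
Hence $B=0$.
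\end{proof}

By Proposition \ref{bound} we obtain:

\begin{corollary}\label{cor17}
The map $\mu$ is injective for a general curve of genus $17$. \qed
\end{corollary}

\section{Petersen graphs: genus at least 18}\label{high}

Let $n\ge17$ be odd. Call the entry $[i,j]$ \emph{distant} if $i$ and $j$ are at
distance at least $9$ in $\ZZ/n$. Up to symmetry there are $D=n(n-17)/2$ distant
entries, and
\[
\rho(n+1)=D+1,\qquad \rho(n+2)=D+n-7 .
\]
A form $B$ as in Lemma \ref{band}(b) is determined by $D+3$ \emph{parameters},
namely $a,b,\eps$ and the distant entries.

\begin{proposition}\label{prop18}
For every $g\ge18$ there is a weighted graph $\Gamma$ of genus $g$ with
$\dim S(\Gamma)\le\rho(g)$.
\end{proposition}

\begin{proof}
\emph{Even genus, $g=n+1$.} Let $\Gamma$ be $P_n$, with the weight of $p_0$
changed to $0$ and the weights of $s_0$ and $m_2$ changed to $1$. One outer path
and one inner path cease to be short, so Lemma \ref{band}(b) applies to every
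$B\in S(\Gamma)$. In exchange, the paths $u_{-1}u_0u_1$ and $v_{-4}v_0v_4$ become
short. They give
\[
0=B(p_{-1},p_1)=[1,3]-[-1,1]-[-3,3]+[-3,-1]=-\eps,\qquad 0=[-6,6].
\]
The entry $[-6,6]$ is $a$ if $n=17$, is $a-\eps$ if $n=19$, and is distant if
$n\ge21$. In each case we have two independent conditions on the parameters, so
$\dim S(\Gamma)\le D+1$.

\smallskip
\emph{Odd genus, $g=n+2$.} In $P_n$, with its usual weights, subdivide $s_8$ by a
vertex $w$ and $m_0$ by a vertex $w'$, and join $w$ to $w'$ by an edge $q$. Give
weight $1$ to the edges $wu_8$ and $w'v_2$, and call the result $\Gamma$.

For $B\in S(\Gamma)$, the flow $\eta=B(q,\cdot)$ vanishes on $q$, so it is a flow
on $P_n$. Since $w\perp w,v_8,v_9$ and $w'\perp v_{\pm2},u_{\pm2}$, it vanishes
on the ten edges
\[
m_{-4},\ m_0,\ m_4,\ m_6,\ m_7,\ m_{10},\ m_{11},\ s_{-2},\ s_1,\ s_8 .
\]
These are linearly independent: by \eqref{basis}, the basis vectors
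$m_{-1},m_1,m_8$ occur only in $s_{-2},s_1,s_8$ respectively. So the map
$B\mapsto\eta$ has rank at most $n-9$.

If $\eta=0$, then $B$ is a form for $P_n$. As $u_8wu_9$ and $v_{-2}w'v_2$ are
short, $B$ satisfies the conditions for all short paths of $P_n$, except possibly
the two outer paths containing $s_8$ and the two inner paths containing $m_0$.
Imposing $\eta=0$, $v_8\perp u_9$ and $u_{-2}\perp v_2$, we obtain a subspace
$S'\subset S(\Gamma)$ of codimension at most $n-7$, to which Lemma \ref{band}(b)
applies. For $B\in S'$, the short paths $v_2w'w$ and $u_8ww'$ give
\begin{align*}
0&=B(m_4,s_8)=-\eps,\\
0&=B(m_0,s_7)=a-[0,9],\\
0&=B(m_0,p_8)=[0,10]-b-\eps .
\end{align*}
If $n=17$, then $[0,9]=0$ and $[0,10]=a-\eps$. If $n\ge19$, both entries are
distant. In either case the three conditions on the parameters are independent.
So $\dim S'\le D$ and $\dim S(\Gamma)\le D+n-7$.
\end{proof}

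Proposition \ref{bound} and the dimension count in the Introduction now give:

\begin{corollary}\label{cor18}
The map $\mu$ is surjective for a general curve of genus $g\ge18$. \qed
\end{corollary}

Corollaries \ref{cor16}, \ref{cor17} and \ref{cor18} together prove Theorem
\ref{main}.

\end{document}
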